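\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dep}{\mathrm{dep}}
\newcommand{\pa}{\mathrm{par}}

\title{Concave Preferential Attachment Makes Trees Shallower}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for every concave nondecreasing attachment function and every $n$, the height of the preferential attachment tree on $n$ vertices is stochastically smaller than that of the random recursive tree. The same holds for the depth of the last vertex. This answers a question of M\"onch for comparisons with uniform attachment. We also show that the logarithmic growth rates of height and depth decrease strictly as the preference strengthens from uniform to linear, and that such monotonicity can fail for other pairs of concave functions.
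\end{abstract}

\maketitle

\section{Introduction}

The height and depth of randomly growing trees have been studied since the work of Devroye \cite{Dev87,Dev88} and Pittel \cite{Pit94}, mostly in the limit of large size; see \cite{AF13,Bha07,HJ17}. It is natural to expect that a tree becomes shallower when its new vertices prefer parents of high degree. This paper is about when that is true.

An \emph{attachment function} is a map $f:\N_0\to(0,\infty)$. The preferential attachment tree $T_n(f)$ is grown from the root $1$ by adding the vertices $2,\dots,n$ one at a time. Each new vertex becomes the child of an existing vertex, and a vertex with $k$ children is chosen with probability proportional to $f(k)$ \cite{KRL00,RTV07}. The choice $f\equiv1$ gives the random recursive tree, and $f(k)=k+1$ gives a version of the Barab\'asi--Albert tree \cite{BA99}. The sublinear functions $(k+1)^\rho$, $0<\rho<1$, lie in between. Write $H_n(f)$ for the height of $T_n(f)$ and $D_n(f)$ for the depth of vertex $n$.

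Say that $f$ dominates $g$ in the \emph{growth-ratio order}, written $f\succeq g$, if $f/g$ is nondecreasing. M\"onch \cite[Section 1]{Mon26} asked under which structural conditions on nondecreasing functions $f\succeq g$ one has
\begin{equation}\label{eq:question}
\E D_n(f)\le \E D_n(g)\qquad\text{and}\qquad \E H_n(f)\le \E H_n(g).
\end{equation}
His results concern the limits
\begin{equation}\label{eq:limits}
c_D(f)=\lim_{n\to\infty}\frac{\E D_n(f)}{\log n}\qquad\text{and}\qquad c_H(f)=\lim_{n\to\infty}\frac{\E H_n(f)}{\log n}.
\end{equation}
He proved the corresponding inequalities between these limits under regularity assumptions and certain tail-order conditions, which must hold along an interpolation from $g$ to $f$. He gave sufficient criteria for those conditions, checked them in examples, and treated affine functions by explicit computation. He also showed, by a computer-assisted example with non-concave functions, that $f\succeq g$ alone is not enough.

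We know of no earlier comparison of this kind that holds at every fixed $n$ for nonlinear attachment. The difficulty is that a vertex of high degree may be deep, so that a single preferential step can be worse than a uniform one. Our main result is that, when $g$ is constant, concavity of $f$ gives \eqref{eq:question} for all $n$, in the stronger form of stochastic domination.

\begin{thm}\label{thm:main}
Let $f$ be concave and nondecreasing. Then for all $n\ge1$ and $d,h\ge0$,
\[
\P\{D_n(f)\le d,\ H_n(f)\le h\}\ \ge\ \P\{D_n(1)\le d,\ H_n(1)\le h\}.
\]
If $f$ is not constant and $n\ge3$, then $\E D_n(f)<\E D_n(1)$ and $\E H_n(f)<\E H_n(1)$.
\end{thm}

Every upper bound on the height of random recursive trees therefore holds uniformly over concave nondecreasing $f$. For instance, by \cite{AF13} there is an absolute constant $C$ such that $\E H_n(f)\le e\log n-\frac32\log\log n+C$ for all such $f$ and all $n\ge2$.

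When neither function is constant, we obtain \eqref{eq:question} for large $n$ on the whole interval of the growth-ratio order between uniform and linear attachment, that is, on
\[
\cF=\Big\{f:\ 1\le \frac{f(k+1)}{f(k)}\le\frac{k+2}{k+1}\ \text{ for all }k\ge0\Big\}.
\]
No further hypothesis is needed there.

\begin{thm}\label{thm:constants}
The limits \eqref{eq:limits} exist for all $f\in\cF$. If $f,g\in\cF$, $f\succeq g$, and $f/g$ is not constant, then $c_D(f)<c_D(g)$ and $c_H(f)<c_H(g)$.
\end{thm}

In particular, for any $\delta\ge1$, both constants of $f(k)=(k+\delta)^\rho$ are strictly decreasing in $\rho\in[0,1]$. In view of Theorem~\ref{thm:main}, one might hope to replace $\cF$ by the class of concave nondecreasing functions. This is not possible.

\begin{thm}\label{thm:counter}
There are bounded, concave, nondecreasing functions $f\succeq g$ with $c_D(f)>c_D(g)$ and $c_H(f)>c_H(g)$.
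\end{thm}

\noindent{\bf Remarks.}
\begin{itemize}
\item To prove Theorem~\ref{thm:main}, we replace the first $v$ vertices of $T_n(f)$ by a randomly relabelled random recursive tree, and show that the tree gets taller as $v$ grows. The relabelling is familiar from the coalescent construction of random recursive trees \cite{Dev87,Pit94,AE18}, which is used in \cite{BBCKK25} to compare heights in a model with freezing. Each step is controlled by an involution that exchanges the children of two vertices and preserves the subtrees below them. An involution of this type, which exchanges children and siblings, is used for random recursive trees in \cite{ABBBL24}. There it preserves the law of the tree. Here it does not, and the FKG inequality determines the direction of the bias.
\item The inequality between probabilities in Theorem~\ref{thm:main} holds, with the same proof, for an increasing tree chosen with probability proportional to $\prod_v F(\deg v)$, where $F$ is any positive log-convex sequence. These are simple families of increasing trees in the sense of \cite{BFS92}.
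\item Two cases of \eqref{eq:question} are not settled here. We do not know whether Theorem~\ref{thm:main} holds for all nondecreasing $f$, or whether \eqref{eq:question} holds for every $n$ under the hypotheses of Theorem~\ref{thm:constants}.
\end{itemize}

\subsection{Notation}
We write $\N_0=\{0,1,\dots\}$ and $[n]=\{1,\dots,n\}$. An \emph{increasing tree} on $[n]$ is a tree rooted at $1$ in which the parent $\pa(j)$ of each $j\ge2$ is smaller than $j$. For a vertex $j$ of such a tree $t$, let $\dep(j)$ be its distance from the root, $\deg j$ its number of children, and $t_j$ the subtree formed by $j$ and its descendants. For a vector $x$, let $x^{uw}$ be the vector obtained by exchanging the coordinates $x_u$ and $x_w$. Functions on sets are called nondecreasing if they are so with respect to inclusion.

\section{Preliminaries}

\subsection{Exchanging the children of two vertices}\label{sec:flip}
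Let $F(k)=f(0)\cdots f(k-1)$, with $F(0)=1$. For an increasing tree $t$ on $[n]$, let $\deg_j v$ be the number of children of $v$ in $[j]$. By the definition of the model,
\begin{equation}\label{eq:law}
\P\{T_n(f)=t\}=\frac{\prod_{v=1}^nF(\deg v)}{\prod_{j=1}^{n-1}W_j(t)},\qquad\text{where } W_j(t)=\sum_{v=1}^jf(\deg_jv).
\end{equation}
In particular, the random recursive tree is uniform among increasing trees.

Fix $1\le u<w\le n$ and put
\[
B=\{j>w:\pa(j)\in\{u,w\}\},\qquad S=\{j\in B:\pa(j)=u\}.
\]
The \emph{$(u,w)$-class} of $t$ consists of the increasing trees with the same set $B$ in which all non-root vertices outside $B$ have the same parents as in $t$. The map $t\mapsto S$ is a bijection from this class to the set of subsets of $B$. The subtrees $t_j$ with $j>w$ are the same for all trees in the class. The \emph{flip} is the involution $S\mapsto B\setminus S$. When $u=\pa(w)$, it exchanges the children of $w$ with the younger siblings of $w$.

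We use the FKG inequality \cite{FKG71} in the following form. Let $\mu$ be a positive probability measure on the subsets of a finite set which is \emph{log-supermodular}, meaning that $\mu(S\cup S')\mu(S\cap S')\ge\mu(S)\mu(S')$ for all $S,S'$. Then any two nondecreasing functions have nonnegative covariance under $\mu$.

\subsection{Depths in random recursive trees}
Let $X^v=(X^v_1,\dots,X^v_v)$ be the vector of depths in a random recursive tree on $[v]$, and let $\Lambda$ be the multiset of its entries. The next lemma says that the last vertex is deeper than a uniformly chosen one, even conditionally on $\Lambda$.

\begin{lem}\label{lem:last}
Let $\eta(\Lambda,y)$ be nondecreasing in $y\in\Lambda$. Then $\E\,\eta(\Lambda,X^v_i)\le\E\,\eta(\Lambda,X^v_v)$ for all $i\in[v]$.
\end{lem}
\begin{proof}
It suffices to compare $i$ with $i+1$. If $\pa(i+1)=i$, then $X^v_{i+1}>X^v_i$. On the set of all other increasing trees, exchanging the labels $i$ and $i+1$ is an involution which preserves $\Lambda$ and exchanges $X^v_i$ and $X^v_{i+1}$.
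\end{proof}

\subsection{The logarithmic constants}
This subsection is needed only for Theorems~\ref{thm:constants} and~\ref{thm:counter}. For $\lambda>0$ and $k\ge0$ define
\[
p_k(\lambda)=\prod_{i=0}^{k-1}\frac{f(i)}{f(i)+\lambda},\qquad m_k(\lambda)=\sum_{j>k}\frac{p_j(\lambda)}{p_k(\lambda)},\qquad m_f=m_0 ,
\]
so that
\begin{equation}\label{eq:recursion}
m_k=\frac{f(k)}{f(k)+\lambda}\,(1+m_{k+1}).
\end{equation}
Suppose that $f$ is nondecreasing, $f(k)=O(k)$, and $m_f(\lambda)<\infty$. Then $f(j)p_j\to0$, because $(p_j)$ is decreasing and summable. Summing the identity $\lambda p_{j+1}=f(j)(p_j-p_{j+1})$ by parts gives
\begin{equation}\label{eq:abel}
\lambda m_k(\lambda)=f(k)+\sum_{j\ge k}\big(f(j+1)-f(j)\big)\prod_{i=k}^{j}\frac{f(i)}{f(i)+\lambda}.
\end{equation}

Call $f$ \emph{regular} if it is nondecreasing, $f(k)=O(k)$, and $1<m_f(\lambda)<\infty$ for some $\lambda>0$. Note that $m_f$ is increasing in each value $f(k)$, that it equals $a/\lambda$ when $f\equiv a$, and that it equals $1/(\lambda-1)$ for $\lambda>1$ when $f(k)=k+1$. It follows that bounded nondecreasing functions are regular. So is every nonconstant $f\in\cF$: taking $f(0)=1$, we have $m_f(1)>1$ and $m_f<\infty$ on $(1,\infty)$, so monotone convergence gives a suitable $\lambda>1$.

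Consider the branching process in which an individual with $k$ children gives birth at rate $f(k)$. Its first $n$ individuals, labelled in order of birth, form a copy of $T_n(f)$ \cite{RTV07}. The function $m_f$ is the Laplace transform of the intensity of the ages at which an individual gives birth. For regular $f$, it is therefore smooth, convex and strictly decreasing in the interior of its domain of finiteness, and this interior contains a unique $\lambda_f$ with $m_f(\lambda_f)=1$. Let $\tau_n$ be the birth time of individual $n$, and $\beta_h$ the first birth time in generation $h$. For regular $f$, almost surely,
\begin{equation}\label{eq:cmj}
\frac{\tau_n}{\log n}\to\frac1{\lambda_f}\qquad\text{and}\qquad\frac{\beta_h}{h}\to\sup_{\lambda>\lambda_f}\frac{-\log m_f(\lambda)}{\lambda}.
\end{equation}
The first limit can be found in \cite{Big95} or \cite[Section 5]{HJ17}, and the second is Kingman's theorem \cite{Kin75}. Set $M_f(x)=m_f(x\lambda_f)$. The following formulas are standard (see \cite{Bha07,HJ17,Mon26}). We give the proof since we need convergence of the means.

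\begin{lem}\label{lem:limits}
If $f$ is regular, then the limits \eqref{eq:limits} exist, and
\[
\frac1{c_D(f)}=-M_f'(1),\qquad\frac1{c_H(f)}=\max_{x>1}\frac{-\log M_f(x)}{x}.
\]
\end{lem}
\begin{proof}
Let $c_D$ and $c_H$ be given by these formulas. The maximum is attained because $M_f(x)\ge f(0)/(f(0)+x\lambda_f)$. Since $H_n(f)=\max\{h:\beta_h\le\tau_n\}$, it follows from \eqref{eq:cmj} that $H_n(f)/\log n\to c_H$ almost surely. The expected number of individuals of generation $h$ born by time $s$ is at most
\begin{equation}\label{eq:chernoff}
e^{x\lambda_fs}M_f(x)^h\qquad\text{for every }x>0.
\end{equation}
When there are $j$ individuals, the total birth rate is at least $jf(0)$, so $\P\{\tau_n>s\}\le ne^{-f(0)s}$. Taking $x=2$ and $s$ a small multiple of $h$, we get $\P\{H_n(f)\ge h\}\le(n+1)e^{-\gamma h}$ for some $\gamma>0$. Hence $H_n(f)/\log n$ and $D_n(f)/\log n$ are uniformly integrable. It remains to show that $D_n(f)/\log n\to c_D$ in probability.

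Fix $\eps\in(0,c_D)$ and let $a=c_D\pm\eps$. The function $x+a\log M_f(x)$ has value $1$ and derivative $1-a/c_D$ at $x=1$. We can thus choose $x>1$ for $a=c_D+\eps$, and $x<1$ for $a=c_D-\eps$, and then $\zeta>0$, so that $(1+\zeta)x+a\log M_f(x)<1$ in both cases. Sum \eqref{eq:chernoff}, with $s=(1+\zeta)\lambda_f^{-1}\log n$, over $h\ge(c_D+\eps)\log n$ and over $h\le(c_D-\eps)\log n$, respectively. Both sums are $o(n)$. By \eqref{eq:cmj}, with probability tending to one, only $o(n)$ vertices of $T_{n-1}(f)$ have depth outside $(c_D\pm\eps)\log n$. For large $n$, these include all vertices of depth outside $(c_D\pm2\eps)\log n$, together with their children. Since $f(k)=O(k+1)$, the vertices of depth outside $(c_D\pm2\eps)\log n$ then have total weight $o(n)$, whereas $W_{n-1}\ge(n-1)f(0)$. So the probability that one of them is the parent of $n$ tends to zero.
\end{proof}

\section{Proof of Theorem 1}

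Throughout this section $f$ is concave and nondecreasing, $n\ge2$, and $T=T_n(f)$. Fix nonincreasing functions $\psi,\chi:\N_0\to[0,\infty)$. Put $\psi_j=\psi$ for $j<n$ and $\psi_n=\chi$, and for an increasing tree $t$ on $[n]$ let
\[
\Phi(t)=\prod_{j=1}^n\psi_j(\dep(j)).
\]

\begin{prop}\label{prop:product}
We have $\E\,\Phi(T_n(f))\ge\E\,\Phi(T_n(1))$.
\end{prop}

The first assertion of Theorem~\ref{thm:main} is the case $\psi(y)=\ind\{y\le h\}$, $\chi(y)=\ind\{y\le\min(d,h)\}$. For the second, note that $f(1)>f(0)$ if $f$ is not constant. Each of the events $\{D_n(f)=n-1\}$ and $\{H_n(f)=n-1\}$ says that $T$ is a path with the root at one end, and for $n\ge3$ this has probability
\[
\prod_{j=1}^{n-1}\frac{f(0)}{f(0)+(j-1)f(1)}<\frac1{(n-1)!}.
\]
The stochastically ordered laws are thus different, and so their means are different. The rest of the section proves Proposition~\ref{prop:product}.

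\subsection{The bias under a flip}
The following lemma is the only place where the law of $T$ is used.

\begin{lem}\label{lem:flip}
Fix $1\le u<w\le n$ and condition on the $(u,w)$-class of $T$. Let $G$ be a nondecreasing function on the subsets of $B$, and let $G^-(S)=G(S)-G(B\setminus S)$. Then
\begin{enumerate}
\item[(i)] $\E\,G^-(S)\ge0$;
\item[(ii)] $\E\big[(\ind\{j\in S\}-\ind\{j\notin S\})\,G^-(S)\big]\ge0$ for every $j\in B$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\mu$ be the conditional law of $S$. Let $a$ be the number of children of $u$ in $[w]$, and put $b_j=|B\cap[j]|$ and $s_j=|S\cap[j]|$. The class determines $a$, the numbers $b_j$, and $W_j$ for $j<w$. For $j\ge w$ we have
\[
W_j=r_j+f(a+s_j)+f(b_j-s_j),
\]
where $r_j\ge0$ is also determined by the class. For $x\in\{0,\dots,a+b_j\}$ define
\[
L_j(x)=\begin{cases}-\log\big(r_j+f(x)+f(a+b_j-x)\big)&\text{if }w\le j<n,\\ \log F(x)+\log F(a+b_n-x)&\text{if }j=n.\end{cases}
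\]
By \eqref{eq:law},
\[
\log\mu(S)=\text{const}+\sum_{j=w}^nL_j(a+s_j).
\]
Each $L_j$ is convex. For $j<n$ this is because $f$ is concave, and the logarithm of a positive concave sequence is concave. For $j=n$ it is because $f$ is nondecreasing. A convex function of $|S\cap[j]|$ is supermodular in $S$, so $\mu$ is log-supermodular. The same is then true of its image $\bar\mu(S)=\mu(B\setminus S)$ under the flip.

Since $L_j(a+b_j-x)=L_j(x)$, we also have
\[
\log\frac{\mu(S)}{\bar\mu(S)}=\sum_{j=w}^n\big(L_j(a+s_j)-L_j(s_j)\big),
\]
which is nondecreasing in $S$ by convexity. The FKG inequality for $\bar\mu$, applied to $G$ and $\mu/\bar\mu$, shows that the mean of $G$ under $\mu$ is at least its mean under $\bar\mu$. This is (i).

Both factors in (ii) are nondecreasing in $S$. Both have nonnegative mean, by (i) applied to $\ind\{j\in S\}$ and to $G$. So (ii) follows from the FKG inequality for $\mu$.
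\end{proof}

\subsection{An interpolation between the two trees}
For an increasing tree $t$ on $[n]$, a vertex $j\ge2$ and $y\in\N_0$, let
\[
Y_j(y)=\prod_{i\in t_j}\psi_i\big(y+1+\dep(i)-\dep(j)\big).
\]
This is what the subtree $t_j$ would contribute to $\Phi$ if it were attached to a vertex of depth $y$. It is nonnegative, nonincreasing in $y$, and depends on $t$ only through $t_j$. For $1\le v\le n-1$ and $x\in\N_0^v$, define
\begin{equation}\label{eq:Phiv}
\Phi_v(t,x)=\prod_{u=1}^v\psi(x_u)\prod_{j>v:\ \pa(j)\le v}Y_j(x_{\pa(j)}).
\end{equation}
In words, we delete the edges of $t$ inside $[v]$, place the roots $1,\dots,v$ of the resulting forest at depths $x_1,\dots,x_v$, and evaluate $\Phi$.

Take the depth vector $X^v$ independent of $T$. Let $Z^v$ be obtained from $X^v$ by an independent uniform permutation of all $v$ coordinates. For $v\ge2$, let $\widehat Z^v$ be obtained in the same way by permuting only the first $v-1$ coordinates. Put
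\[
A_v=\E\,\Phi_v(T,Z^v),\qquad\widehat A_v=\E\,\Phi_v(T,\widehat Z^v).
\]
Since $Z^1=0$, we have $A_1=\E\,\Phi(T)$. At the other end,
\[
\Phi_{n-1}(T,Z^{n-1})=\chi\big(Z^{n-1}_{\pa(n)}+1\big)\prod_{u=1}^{n-1}\psi(X^{n-1}_u).
\]
Given $T$ and $X^{n-1}$, the entry $Z^{n-1}_{\pa(n)}$ is the depth of a uniform vertex of the random recursive tree on $[n-1]$. Hence $A_{n-1}=\E\,\Phi(T_n(1))$. Proposition~\ref{prop:product} therefore follows from the inequalities
\[
A_v\le\widehat A_v\le A_{v-1}\qquad(2\le v\le n-1),
\]
which are the content of the next two lemmas.

\begin{lem}\label{lem:step1}
For $2\le v\le n-1$, we have $A_v\le\widehat A_v$.
\end{lem}
\begin{proof}
Let $\phi(x)=\E\,\Phi_v(T,x)$ for $x\in\N_0^v$. We first show that
\begin{equation}\label{eq:swap}
\phi(x)\ge\phi(x^{uv})\qquad\text{whenever }u<v\text{ and }x_u\le x_v.
\end{equation}
Condition on the $(u,v)$-class of $T$. This fixes the functions $Y_j$ for $j>v$. By \eqref{eq:Phiv},
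\[
\Phi_v(T,x)=C\,G(S)\quad\text{and}\quad\Phi_v(T,x^{uv})=C\,G(B\setminus S),\qquad\text{where }G(S)=\prod_{j\in S}Y_j(x_u)\prod_{j\in B\setminus S}Y_j(x_v),
\]
and $C\ge0$ is determined by $x$ and the class. Since $Y_j(x_u)\ge Y_j(x_v)\ge0$, the function $G$ is nondecreasing, and Lemma~\ref{lem:flip}(i) gives \eqref{eq:swap}.

For a multiset $\Lambda$ of $v$ depths and $y\in\Lambda$, let $\eta(\Lambda,y)$ be the mean of $\phi(x)$ when $x_v=y$ and the other $v-1$ elements of $\Lambda$ are arranged in uniformly random order. We claim that $\eta$ is nondecreasing in $y$. Let $y<y'$ be elements of $\Lambda$, and mark one copy of $y$. Take a uniform arrangement $x$ with $x_v=y'$, and let $u$ be the position of the marked copy. Then $x^{uv}$ is a uniform arrangement ending in $y$, and $\phi(x)\ge\phi(x^{uv})$ by \eqref{eq:swap}. This proves the claim.

Now let $\Lambda$ be the multiset of entries of $X^v$. By Lemma~\ref{lem:last},
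\[
A_v=\frac1v\sum_{i=1}^v\E\,\eta(\Lambda,X_i^v)\le\E\,\eta(\Lambda,X^v_v)=\widehat A_v.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:step2}
For $2\le v\le n-1$, we have $\widehat A_v\le A_{v-1}$.
\end{lem}
\begin{proof}
Write $Z=Z^{v-1}$. The last vertex of a random recursive tree has a uniform parent, so $\widehat Z^v$ has the law of $(Z,Z_U+1)$, where $U$ is uniform on $[v-1]$ and independent of $(T,Z)$. For $x\in\N_0^{v-1}$ put
\[
\Psi(x)=\prod_{u=1}^{v-1}\psi(x_u)\prod_{j>v:\ \pa(j)\le v-1}Y_j(x_{\pa(j)}),
\]
computed in $T$. Since $Y_v(y)=\psi(y+1)\prod_{j:\,\pa(j)=v}Y_j(y+1)$, we have
\[
\Phi_v\big(T,(x,x_U+1)\big)=\Psi(x)\,Y_v(x_U)\qquad\text{and}\qquad\Phi_{v-1}(T,x)=\Psi(x)\,Y_v(x_{\pa(v)}).
\]
Grouping the terms according to the unordered pair $\{\pa(v),U\}$ gives
\[
A_{v-1}-\widehat A_v=\frac1{v-1}\sum_{1\le u<w\le v-1}\E\,\Delta_{u,w}(Z),
\]
where
\[
\Delta_{u,w}(x)=\sigma_{u,w}\big(Y_v(x_u)-Y_v(x_w)\big)\Psi(x),\qquad\sigma_{u,w}=\ind\{\pa(v)=u\}-\ind\{\pa(v)=w\}.
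\]
The vector $Z$ is exchangeable and independent of $T$. It is therefore enough to show that, for fixed $u<w\le v-1$ and fixed $x$ with $x_u\le x_w$, the random variable
\begin{equation}\label{eq:pair}
\Delta_{u,w}(x)+\Delta_{u,w}(x^{uw})=\big(Y_v(x_u)-Y_v(x_w)\big)\,\sigma_{u,w}\,\big(\Psi(x)-\Psi(x^{uw})\big)
\end{equation}
has nonnegative mean.

Condition on the $(u,w)$-class of $T$. This fixes the functions $Y_j$ for all $j\ge v$, so the first factor in \eqref{eq:pair} is a nonnegative constant. If $v\notin B$, then $\sigma_{u,w}=0$. If $v\in B$, then $\sigma_{u,w}=\ind\{v\in S\}-\ind\{v\notin S\}$, and $\Psi(x)-\Psi(x^{uw})=C\,G^-(S)$, where $C\ge0$ is determined by $x$ and the class, and
\[
G(S)=\prod_{j\in S,\ j>v}Y_j(x_u)\prod_{j\in B\setminus S,\ j>v}Y_j(x_w).
\]
This function is nondecreasing, so Lemma~\ref{lem:flip}(ii) completes the proof.
\end{proof}

\section{Proof of Theorem 2}

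The limits exist by Lemma~\ref{lem:limits}. To compare them, we use the weights
\[
\omega_k(\lambda)=\frac{\lambda\,p_k(\lambda)\,m_k(\lambda)}{f(k)+\lambda},
\]
which are the derivatives of $m_f(\lambda)$ with respect to $\log f(k)$. These weights are taken from M\"onch \cite{Mon26}, as is the observation that both comparisons follow if the normalized weights decrease stochastically in $\lambda$. The new ingredient is the following lemma, which shows that this happens everywhere in $\cF$.

\begin{lem}\label{lem:ratio}
Let $f\in\cF$ and $k\ge0$. Then $\omega_{k+1}/\omega_k$ has a strictly negative derivative at every $\lambda\ge\lambda_f$.
\end{lem}
\begin{proof}
Multiplying $f$ and $\lambda$ by the same constant does not change the weights, so we may assume that $f(k+1)=K$, where $K=k+2$. Since $f(j)/(j+1)$ is nonincreasing,
\[
f(0)\ge1,\qquad f(1)\ge2,\qquad f(k)\ge K-1,\qquad 0\le f(j+1)-f(j)\le1\ \text{ for }j\ge k+1.
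\]
By \eqref{eq:abel} we have $m_1(\lambda)\ge f(1)/\lambda$. Inserting this into \eqref{eq:recursion} at $\lambda_f$ gives $\lambda_f^2\ge f(0)f(1)\ge2$.

Write $m=m_{k+1}$ and let $\lambda\ge\lambda_f$. By \eqref{eq:abel}, the function $\lambda m(\lambda)$ is nonincreasing and $\lambda m\le K+m$. That is,
\[
-\frac{m'}{m}\ge\frac1\lambda\qquad\text{and}\qquad m\le\frac K{\lambda-1}.
\]
The first inequality is strict unless $f$ is constant from $k+1$ on, and in that case the second one is strict. Since $(\lambda-1)(\lambda+K)\ge\lambda^2+\lambda-2\ge\lambda$, we obtain
\[
\frac{-m'}{m(1+m)}>\frac{\lambda-1}{\lambda(\lambda+K-1)}\ge\frac1{(\lambda+K-1)(\lambda+K)}\ge\frac1{f(k)+\lambda}-\frac1{K+\lambda}.
\]
On the other hand, \eqref{eq:recursion} gives
\[
\frac{\omega_{k+1}}{\omega_k}=\frac m{1+m}\cdot\frac{f(k)+\lambda}{K+\lambda},
\]
and the previous display says exactly that the logarithmic derivative of this is negative.
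\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:constants}]
We may assume that $f(0)=g(0)=1$. Suppose first that only one growth ratio differs, so that $f=f_{\theta_1}$ for some $\theta_1>1$ and $\ell\ge1$, where
\[
f_\theta(k)=g(k)\ \text{ for }k<\ell,\qquad f_\theta(k)=\theta g(k)\ \text{ for }k\ge\ell.
\]
Then $f_\theta\in\cF$ for all $\theta\in[1,\theta_1]$. Write $\lambda_\theta=\lambda_{f_\theta}$ and $M_\theta=M_{f_\theta}$. With $p_j$ and $m_\ell$ computed for $g$,
\[
m_{f_\theta}(\lambda)=\sum_{j=1}^{\ell}p_j(\lambda)+p_\ell(\lambda)\,m_\ell(\lambda/\theta),
\]
which is smooth in $(\theta,\lambda)$ near any point with $\lambda\ge\lambda_\theta$. With the weights computed for $f_\theta$, let $\Omega=\sum_{k\ge0}\omega_k$ and $\nu=\Omega^{-1}\sum_{k\ge\ell}\omega_k$. Termwise differentiation gives
\begin{equation}\label{eq:derivatives}
-\lambda\,\partial_\lambda m_{f_\theta}=\Omega,\qquad\theta\,\partial_\theta m_{f_\theta}=\Omega\,\nu.
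\end{equation}
Moreover,
\[
\frac{\nu}{1-\nu}=\frac{\omega_\ell}{\omega_{\ell-1}}\cdot\Big(\sum_{k\ge\ell}\frac{\omega_k}{\omega_\ell}\Big)\cdot\Big(\sum_{k<\ell}\frac{\omega_k}{\omega_{\ell-1}}\Big)^{-1}.
\]
By Lemma~\ref{lem:ratio}, for $\lambda\ge\lambda_\theta$ the first factor has a negative derivative in $\lambda$, and the other two are nonincreasing. Hence $\partial_\lambda\nu(\theta,\lambda)<0$ for $\lambda\ge\lambda_\theta$.

Differentiating $m_{f_\theta}(\lambda_\theta)=1$ and using \eqref{eq:derivatives}, we find $\theta\,\partial_\theta\lambda_\theta=\lambda_\theta\,\nu(\theta,\lambda_\theta)$. Therefore
\[
\theta\,\partial_\theta M_\theta(x)=\Omega(\theta,x\lambda_\theta)\,\big(\nu(\theta,x\lambda_\theta)-\nu(\theta,\lambda_\theta)\big).
\]
The right-hand side is negative for $x>1$, and its derivative in $x$ at $x=1$ is negative. Integrating over $\theta$ yields
\begin{equation}\label{eq:one-step}
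M_f(x)<M_g(x)\ \text{ for all }x>1,\qquad M_f'(1)<M_g'(1).
\end{equation}
By Lemma~\ref{lem:limits}, this proves the theorem when only one ratio differs.

In general, let $g_\ell(0)=1$, and let $g_\ell(k+1)/g_\ell(k)$ be the corresponding ratio of $f$ for $k<\ell$ and of $g$ for $k\ge\ell$. Then $g_\ell\in\cF$, $g_0=g$, and $g_\ell$ increases pointwise to $f$. Consecutive functions $g_\ell$ differ in at most one ratio, so by \eqref{eq:one-step}, $M_{g_\ell}(x)$ is nonincreasing in $\ell$ for $x>1$. Monotone convergence gives $m_{g_\ell}\uparrow m_f$ and thus $\lambda_{g_\ell}\uparrow\lambda_f$. For $x>1$ we have $x\lambda_{g_\ell}\ge\lambda_f$ for large $\ell$, so dominated convergence gives $M_{g_\ell}(x)\to M_f(x)$. Hence $M_f\le M_{g_\ell}$ on $[1,\infty)$ for every $\ell$, with equality at $1$. By Lemma~\ref{lem:limits}, $c_D(f)\le c_D(g_\ell)$ and $c_H(f)\le c_H(g_\ell)$. It remains to take the first $\ell$ with $g_\ell\ne g$, for which both constants are strictly smaller than those of $g$.
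\end{proof}

\section{Proof of Theorem 3}

\begin{proof}
For an integer $K\ge2$ and $0<\eps<3/8$, let
\[
f(0)=\eps,\qquad g(0)=\tfrac38,\qquad f(k)=g(k)=\min(k+1,K)\ \text{ for }k\ge1.
\]
These functions are bounded, concave and nondecreasing, and $f\succeq g$. We use repeatedly that monotone functions which converge pointwise to a continuous limit converge locally uniformly, and that the derivatives of convex functions converge wherever the limit is differentiable.

We first choose $K$. As $K\to\infty$, the function $m_1(\lambda)$ increases to $2/(\lambda-1)$ for $\lambda>1$, by \eqref{eq:abel}. By \eqref{eq:recursion}, $m_g$ then increases to
\[
m(\lambda)=\frac{3(\lambda+1)}{(8\lambda+3)(\lambda-1)}.
\]
Here $m(3/2)=1$, $\frac32m'(3/2)=-16/5$ and $m(3)=2/9$. Thus $\lambda_g\to3/2$, and Lemma~\ref{lem:limits} gives
\[
c_D(g)\to\frac5{16},\qquad\limsup_{K\to\infty}c_H(g)\le\frac2{\log(9/2)}<1.34<\frac e2.
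\]
Fix $K$ so large that $c_D(g)<1/2$ and $c_H(g)<e/2$.

Now let $\eps\to0$. The function $m_1$ does not depend on $\eps$, and \eqref{eq:abel} shows that $\lambda m_1(\lambda)\ge2$ and that $\lambda m_1(\lambda)\to K$ as $\lambda\to0$. Since $m_f(\lambda)=\eps(1+m_1(\lambda))/(\eps+\lambda)$, we have $m_f(y\sqrt{\eps K})\to y^{-2}$ for every $y>0$. It follows that $\lambda_f\sim\sqrt{\eps K}$, and that $M_f(x)\to x^{-2}$ locally uniformly on $(0,\infty)$. Also, for small $\eps$ and all $x\ge1$,
\[
M_f(x)\ge\frac{2\eps}{x\lambda_f(\eps+x\lambda_f)}\ge\frac1{2Kx^2},
\]
so the maximum in Lemma~\ref{lem:limits} is attained in a bounded set. Therefore $c_D(f)\to1/2$, and $1/c_H(f)\to\max_{x>1}(2\log x)/x=2/e$. For small $\eps$, both constants of $f$ exceed those of $g$.
\end{proof}

\end{document}
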